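\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\uomega}{\underline{\omega}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The local limit theorem for randomly deforming billiards]
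{A short proof of the local limit theorem for randomly deforming billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demers, P\`ene and Zhang proved a mixing local limit theorem, with error
$O(n^{-3/2})$, for a periodic Lorentz gas with finite horizon whose scatterers
undergo small random movements and deformations at each collision. We give a
short proof of their theorem, which also shows that the deformations need not
be small. The main tool is the billiard on the tori $\RR^2/N\ZZ^2$. The
ordinary Lasota--Yorke inequalities on these covers contain the twisted ones,
and mixing on these covers yields both aperiodicity and nondegeneracy of the
covariance.
\end{abstract}

\maketitle
\centerline{AMS classification numbers: 37D50, 37A25, 60F05}

\tableofcontents

\section*{Introduction}

In the periodic Lorentz gas, a point particle travels in the plane and bounces
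elastically off a $\ZZ^2$-periodic array of convex scatterers. Its ergodic
theory begins with Sinai \cite{Sin}; see \cite{CM} for a full account. When the
horizon is finite, the index $S_n$ of the cell reached after $n$ collisions
behaves like a planar random walk. The local limit theorem (LLT) makes this
precise by estimating the probability that $S_n$ takes a given value.

The usual route to such a theorem is the method of Nagaev \cite{Nag} and of
Guivarc'h and Hardy \cite{GH}. One expresses the characteristic function of
$S_n$ through a transfer operator twisted by a frequency $u$, and studies the
spectrum of this operator. Sz\'asz and Varj\'u \cite{SV} carried this out on a
Young tower for a fixed table. Aimino, Nicol and Vaienti \cite{ANV} treated
random expanding maps by averaging the operator over the noise. For billiards
that change with time one can use the Banach spaces of Demers and Zhang
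\cite{DZ11,DZ13}, which serve a whole family of tables at once; later
developments are surveyed in \cite{DL}.

With these spaces, Demers, P\`ene and Zhang \cite{DPZ} proved the LLT when a new
table is drawn at each collision from a small neighborhood of a fixed one. They
allow observables that depend on the whole random sequence of tables. Their
proof is perturbative. They control the twist by a multiplier lemma and by going
back through the Lasota--Yorke and perturbation estimates of \cite{DZ13}. They
obtain aperiodicity for the fixed table from an ergodicity theorem in infinite
measure \cite{Pene}. The Keller--Liverani theorem \cite{KL} then carries the
spectral information to the random system, and a further continuity argument
shows that the covariance is nondegenerate.

Our purpose is to prove the same theorem without any of these steps. We take two
facts from the theory of billiards: Sinai's mixing theorem, and the basic
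\emph{untwisted} properties of the spaces of \cite{DZ11,DZ13}
(Theorems~\ref{thm:sinai} and~\ref{thm:DZ} below). No result of \cite{DPZ} is
used. The proof rests on three observations.
\begin{enumerate}
\item At a frequency $u\in\frac{2\pi}N\ZZ^2$, the twisted operator is an
isometric restriction of the untwisted operator of the billiard on
$\RR^2/N\ZZ^2$. It therefore inherits the Lasota--Yorke inequalities, and these
pass to all $u$ by continuity.
\item The averaged operator is an average of unitary operators on $L^2$, so an
eigenfunction with eigenvalue of modulus one is shared by almost all the tables.
The frequencies where this occurs form a closed group. Mixing on the covers
leaves it no nonzero rational point, so it is trivial. Nondegeneracy of the
covariance is a consequence.
\item The full transfer operator erases dependence on the random sequence
exponentially fast. Hence it has a spectral gap as soon as the averaged operator
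does.
\end{enumerate}
We never compare two tables, so the smallness assumption of \cite{DPZ}
disappears.

Several ingredients are borrowed. The model and the space of observables are
those of \cite{DPZ}, and the averaged operator appears in \cite{DZ13,ANV}.
Decomposing a function on an abelian cover into characters is the classical
Floquet--Bloch method; see \cite{KS} for its use in dynamics. The convexity
argument in (2) is the one behind Kakutani's random ergodic theorem \cite{Kak}.
The reduction of aperiodicity to a closed group, and then to sublattices of
finite index, is used by Sz\'asz and Varj\'u \cite{SV}, who conclude by
constructing periodic orbits. The final Fourier inversion is standard. What
seems to be new is the use of the covers to obtain the twisted inequalities, and
the resulting nonperturbative proof.

Section~\ref{sec:nota} describes the model and Section~\ref{sec:main} states the
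results. Section~\ref{sec:ops} contains the spectral analysis, from which the
limit theorems are deduced in Section~\ref{sec:proofs}. One technical lemma is
proved in Appendix~\ref{app}.

\section{Notation and assumptions}\label{sec:nota}

\subsection{Deterministic billiards and their finite covers}

A \emph{table} consists of bounded convex open sets $O_1,\dots,O_I\subset\RR^2$
with $\cC^3$ boundaries of positive curvature. We require that the translates
$O_i+\ell$, $\ell\in\ZZ^2$, have pairwise disjoint closures, and that every line
meets one of these closures. An outgoing unit vector on $\partial O_i+\ell$ is
recorded as $(x,\ell)$, where
\[
x=(r,\vf)\in\bar M_0:=\bigsqcup_{i=1}^I\mathbb S_i\times[-\tfrac\pi2,\tfrac\pi2].
\]
Here $\mathbb S_i$ is a circle of length $|\partial O_i|$, $r$ is arclength and
$\vf$ is the angle with the normal. The collision map has the form
\[
(x,\ell)\longmapsto\bigl(Fx,\ \ell+\Phi_F(x)\bigr).
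\]
The map $F$ is invertible and preserves the probability measure $\bar\mu_0$
proportional to $\cos\vf\,dr\,d\vf$. The \emph{cell change} $\Phi_F$ is constant
on each domain of smoothness of $F$. Time reversal $\iota(r,\vf)=(r,-\vf)$
preserves $\bar\mu_0$ and satisfies $\Phi_F\circ\iota\circ F=-\Phi_F$, so
\begin{equation}\label{eq:centered}
\EE_{\bar\mu_0}[\Phi_F]=0 .
\end{equation}

For $N\ge1$, the same scatterers define a dispersing billiard on the torus
$\RR^2/N\ZZ^2$. Its collision map is
\[
F^{(N)}(x,k)=\bigl(Fx,\ k+\Phi_F(x)\bigr),\qquad (x,k)\in\bar M_0\times(\ZZ/N\ZZ)^2,
\]
and it preserves the product of $\bar\mu_0$ with the uniform measure. Sinai's
theorem applies to it.

\begin{theo}[{\cite{Sin}, \cite[Chapter 6]{CM}}]\label{thm:sinai}
The collision map of a dispersing billiard with finite horizon on a flat torus
is mixing. In particular, for every table and every $N\ge1$, all $L^2$
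eigenfunctions of $F^{(N)}$ are constant.
\end{theo}

\subsection{The random billiard system}

Let $(E,\eta)$ be a probability space. To each $\omega\in E$ we attach a table,
always with the same lengths $|\partial O_i|$, and denote its collision map and
cell change by $\bar T_\omega$ and $\Phi_\omega$. As in \cite{DPZ}, these are
jointly measurable in $(x,\omega)$, and
$L:=\sup_{\omega,x}|\Phi_\omega(x)|$ is finite. Choosing an independent table
for each free flight gives the system
\[
\bar M=\bar M_0\times E^{\NN},\qquad
\bar\mu=\bar\mu_0\otimes\eta^{\otimes\NN},\qquad
\bar T(x,\uomega)=\bigl(\bar T_{\omega_0}x,(\omega_{k+1})_{k\ge0}\bigr).
\]
We put $\Phi(x,\uomega)=\Phi_{\omega_0}(x)$. The cell index after $n$ collisions
is $S_n=\sum_{k=0}^{n-1}\Phi\circ\bar T^k$.

\subsection{Uniformity of the family}

The \emph{homogeneity strips} are the regions into which $\bar M_0$ is cut by
the lines $|\vf|=\frac\pi2-k^{-2}$, $k\ge k_0$. We assume that the maps
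$F=\bar T_\omega$ satisfy conditions {\bf(H1)}--{\bf(H5)} of
\cite[Section~3.1]{DZ13} with common constants, in the measure preserving form
adopted in \cite[Section~1.3]{DPZ}. In summary:
\begin{itemize}
\item[\bf(H1)] There are continuous, uniformly transverse cone fields $C^s$ and
$C^u$. They are strictly invariant (that is, mapped into their interiors) under
$DF^{-1}$ and $DF$ respectively, and their vectors are uniformly expanded. The
cone $C^s$ is uniformly transverse to the coordinate directions. The singularity
curves of $F^{-n}$ and $F^n$ are uniformly transverse to $C^s$ and $C^u$
respectively. The sizes of $DF^{-1}|_{C^s}$ and $D^2F^{-1}$ are comparable to
$\cos^{-1}\vf$ and $\cos^{-3}\vf$, evaluated at the preimage.
\item[\bf(H2)] Call a $\cC^2$ curve \emph{stable} if it is tangent to $C^s$, lies
in one strip, and has curvature at most a fixed constant $B$. The preimage of a
stable curve is a union of stable curves. The analogous statement holds for
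unstable curves.
\item[\bf(H3)] Let $V_i$ be the maximal stable pieces of $F^{-1}W$, where $W$ is
a stable curve of length $|W|\le\delta_0$, and let $J_{V_i}F$ be the Jacobian of
$F$ along $V_i$. Then $\sum_i\sup J_{V_i}F\le\theta<1$ in an adapted metric, and
$\sum_i(\sup J_{V_i}F)^{\zeta_0}$ is uniformly bounded for some $\zeta_0<1$.
\item[\bf(H4)] The Jacobians satisfy uniform distortion bounds with H\"older
exponent $1/3$.
\item[\bf(H5)] All the maps preserve $\bar\mu_0$.
\end{itemize}
For example, these conditions hold whenever the curvatures and free flight times
are uniformly bounded above and below and the boundaries are uniformly $\cC^3$
\cite[Theorem~2.7]{DZ13}. We do \emph{not} assume that the tables are close to
one another.

\section{Main results}\label{sec:main}

The assumptions of Section~\ref{sec:nota} are in force throughout. We write
$\Phi^{(1)},\Phi^{(2)}$ for the coordinates of $\Phi$.

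\begin{theo}[Covariance and central limit theorem]\label{thm:CLT}
The series
\begin{equation}\label{eq:Sigma}
\Sigma^2:=\Bigl(\EE_{\bar\mu}[\Phi^{(i)}\Phi^{(j)}]+\sum_{k\ge1}
\EE_{\bar\mu}\bigl[\Phi^{(i)}\,\Phi^{(j)}\circ\bar T^k
+\Phi^{(j)}\,\Phi^{(i)}\circ\bar T^k\bigr]\Bigr)_{i,j=1,2}
\end{equation}
converges to a positive definite matrix. Under $\bar\mu$, the vector
$S_n/\sqrt n$ converges in law to the centered Gaussian with covariance
$\Sigma^2$.
\end{theo}

The observables in the LLT are taken from the Banach space $\tB$ of \cite{DPZ},
which we recall in Section~\ref{sec:tilde}. For $g:\bar M\to\RR$, we write
$H_g\in\tB'$ when $H_g(f):=\EE_{\bar\mu}[gf]$ defines a continuous linear form
on $\tB$.

\begin{theo}[Local limit theorem]\label{thm:LLT}
There is $C>0$ with the following property. For all $n\ge1$, $\ell\in\ZZ^2$ and
$f,g:\bar M\to\RR$ with $f\in\tB$ and $H_g\in\tB'$,
\[
\left|\EE_{\bar\mu}\bigl[f\,\one_{\{S_n=\ell\}}\,g\circ\bar T^n\bigr]
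-\frac{\exp\bigl(-\frac{\Sigma^{-2}\ell\cdot\ell}{2n}\bigr)}
{2\pi n\sqrt{\det\Sigma^2}}\,\EE_{\bar\mu}[f]\,\EE_{\bar\mu}[g]\right|
\le \frac{C\,\|f\|_{\tB}\,\|H_g\|_{\tB'}}{n^{3/2}} .
\]
\end{theo}

\begin{rem}
This is \cite[Theorem~2.2]{DPZ}, without the hypothesis that all $\bar T_\omega$
lie in a small neighborhood of one map. The constant $C$ depends on the random
system and on the choice of norms. We make no claim about how $C$ or $\Sigma^2$
varies with $\eta$.
\end{rem}

\section{Transfer operators}\label{sec:ops}

We write $\rho(\cdot)$ for the spectral radius, and $C$ for constants that may
change from line to line.

\subsection{The Banach spaces $\cB$ and $\cB_w$}

Let $\cW^s$ be the set of stable curves of length at most $\delta_0$, and let
$m_W$ be arclength on $W$. Each $W\in\cW^s$ is the graph of a function $\vf_W$
over an interval $I_W$. For two curves in the same strip of the same cylinder,
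put
\[
d(W_1,W_2)=|I_{W_1}\triangle I_{W_2}|+|\vf_{W_1}-\vf_{W_2}|_{\cC^1(I_{W_1}\cap I_{W_2})},
\]
and put $d=\infty$ otherwise. Let $\cC^p(W)$ be the closure of the smooth
functions in the $p$-H\"older norm. Fix $0<q<p\le\frac13$,
$0<\varsigma\le1-\zeta_0$ and $0<\gamma\le\min\{\varsigma,p-q\}$. For a complex
function $h\in\cC^1(\bar M_0)$, define
\begin{gather*}
|h|_w=\sup_{W\in\cW^s}\ \sup_{|\psi|_{\cC^p(W)}\le1}\Bigl|\int_Wh\psi\,dm_W\Bigr|,
\qquad
\|h\|_s=\sup_{W\in\cW^s}\ \sup_{|\psi|_{\cC^q(W)}\le|W|^{-\varsigma}}
\Bigl|\int_Wh\psi\,dm_W\Bigr|,\\
\|h\|_u=\sup\ \ve^{-\gamma}
\Bigl|\int_{W_1}h\psi_1\,dm_{W_1}-\int_{W_2}h\psi_2\,dm_{W_2}\Bigr| .
\end{gather*}
The last supremum is over $0<\ve\le\ve_0$, curves with $d(W_1,W_2)\le\ve$, and
test functions with $|\psi_i|_{\cC^p(W_i)}\le1$ that agree, as functions of $r$,
on $I_{W_1}\cap I_{W_2}$.\footnote{This is the form used in \cite{DPZ}. Allowing
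$\psi_1$ and $\psi_2$ to differ by $\ve$ in $\cC^q$ changes $\|h\|_u$ by at most
a uniform factor and a uniform multiple of $\|h\|_s$, so it gives an equivalent
norm on $\cB$.} The spaces $\cB$ and $\cB_w$ are the completions of
$\cC^1(\bar M_0)$ for $\|h\|_\cB=\|h\|_s+c_0\|h\|_u$ and for $|h|_w$. Here
$\ve_0$ and $c_0$ are small constants.

The integrals $\int_Wh\psi\,dm_W$ extend continuously to $\cB$, and the formulas
for the norms remain valid. So an element of $\cB$ is determined by these
integrals, and $|\cdot|_w\le C\|\cdot\|_\cB$ is a norm on $\cB$. A function
belongs to $\cB$ if its integrals along stable curves are those of an element of
$\cB$.

\begin{theo}[Demers--Zhang]\label{thm:DZ}
Consider a class of maps satisfying {\bf(H1)}--{\bf(H5)} on a finite union of
cylinders.
\begin{itemize}
\item[a)] The unit ball of $\cB$ is relatively compact in $\cB_w$. For each
$\phi\in\cC^1$, the form $h\mapsto\EE_{\bar\mu_0}[h\phi]$ extends continuously to
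$\cB_w$.
\item[b)] For $F$ in the class, $\cL_Fh=h\circ F^{-1}$ defines a bounded operator
on $\cB$. There are $C_0>0$ and $\tau\in(0,1)$ such that every product
$\cL=\cL_{F_n}\cdots\cL_{F_1}$ of $n$ such operators satisfies
\begin{equation}\label{eq:LY}
|\cL h|_w\le C_0|h|_w,\qquad
\|\cL h\|_\cB\le C_0\bigl(\tau^n\|h\|_\cB+|h|_w\bigr)\qquad(h\in\cB).
\end{equation}
The constants $C_0,\tau$ and the admissible $\ve_0,c_0$ depend only on the
exponents in the norms and on the constants in {\bf(H1)}--{\bf(H5)}.
\end{itemize}
\end{theo}

For (a), see \cite[Lemma~3.10]{DZ11} and \cite[Lemma~3.4]{DZ13}. Part (b) is
\cite[Theorem~2.2]{DZ13} for a single map, and \cite[Section~5.3,
Proposition~5.6]{DZ13} for compositions. Its last sentence is important for us.
The estimates follow the preimages of one stable curve, or of two nearby ones,
and the number of cylinders does not enter. See also \cite[Appendix~A]{DRZ},
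where the dependence on the constants is traced explicitly for a single map.

\subsection{Lasota--Yorke inequalities from finite covers}

For $\omega\in E$, $\ell\in\ZZ^2$ and $u\in\RR^2$, set
\[
\cA_{\ell,\omega}h=(\one_{\{\Phi_\omega=\ell\}}h)\circ\bar T_\omega^{-1},
\qquad
\cL_{u,\omega}h=(e^{iu\cdot\Phi_\omega}h)\circ\bar T_\omega^{-1}
=\sum_{|\ell|\le L}e^{iu\cdot\ell}\cA_{\ell,\omega}h .
\]

\begin{lem}\label{lem:LY}
The operators $\cA_{\ell,\omega}$ are uniformly bounded on $\cB$. For all
$u\in\RR^2$ and $\omega_1,\dots,\omega_n\in E$, the product
$\cL=\cL_{u,\omega_n}\cdots\cL_{u,\omega_1}$ satisfies \eqref{eq:LY}.
\end{lem}

\begin{proof}
Copy the strips, cones and stable curves to each sheet of
$\bar M_0\times(\ZZ/N\ZZ)^2$. Since $\Phi_\omega$ is constant on the domains of
smoothness of $\bar T_\omega$, the map $\bar T_\omega^{(N)}$ is locally a copy of
$\bar T_\omega$, with the same singularity curves on every sheet. The lifted
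family thus satisfies {\bf(H1)}--{\bf(H5)} with unchanged constants. So its
transfer operators $\cL_\omega^{(N)}$ satisfy \eqref{eq:LY}, with $C_0$ and
$\tau$ independent of $N$.

An element of the Banach space of the cover is a family $(h_k)_{k\in(\ZZ/N\ZZ)^2}$
of elements of $\cB$. Each of $|\cdot|_w$, $\|\cdot\|_s$ and $\|\cdot\|_u$ is
obtained by taking the maximum over $k$. Take $N>2L$, place $h$ on the sheet $0$,
and place zero on the other sheets. For $|\ell|\le L$, the image under
$\cL^{(N)}_\omega$ equals $\cA_{\ell,\omega}h$ on the sheet $\ell$. This proves
the first claim.

Now let $N$ be arbitrary and $u\in\frac{2\pi}N\ZZ^2$. The map
$\cE_uh(x,k)=e^{-iu\cdot k}h(x)$ is well defined and preserves each of the three
norms. With $x=\bar T_\omega^{-1}y$ we have
$(\cL^{(N)}_\omega\cE_uh)(y,k)=e^{-iu\cdot(k-\Phi_\omega(x))}h(x)$, that is,
\begin{equation}\label{eq:bloch}
\cL_\omega^{(N)}\cE_u=\cE_u\cL_{u,\omega}.
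\end{equation}
Applying \eqref{eq:LY} on the cover to $\cE_uh$ proves the second claim for all
$u\in2\pi\mathbb Q^2$. For fixed $\omega_1,\dots,\omega_n$, the product $\cL$ is a
trigonometric polynomial in $u$ with bounded operators as coefficients. The claim
for all $u$ follows by continuity.
\end{proof}

\subsection{Spectrum of the averaged operators}

Define\footnote{These are Bochner integrals. As $\cB$ is separable and its norm
is determined by the integrals along curves, Pettis' theorem reduces
measurability to that of these integrals. The latter follows from Fubini's
theorem for $h\in\cC^1$, and by density in general.}
\[
\cQ_uh=\int_E\cL_{u,\omega}h\,d\eta(\omega).
\]
By Lemma~\ref{lem:LY}, $\cQ_u$ is norm continuous in $u$ and $\cQ_u^n$ satisfies
\eqref{eq:LY}. In particular, the powers of $\cQ_u$ are bounded on $\cB$.
Hennion's theorem \cite{Hen} states that \eqref{eq:LY} and the compactness in
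Theorem~\ref{thm:DZ}(a) bound the essential spectral radius by $\tau$. Thus
$\rho(\cQ_u)\le1$, and every spectral value of modulus one is an eigenvalue.

The operator $\cQ_u$ is also a contraction of $L^2=L^2(\bar\mu_0)$, because each
$\cL_{u,\omega}$ is unitary there. The next lemma lets us pass from $L^2$ to
$\cB$. It is a consequence of the mean ergodic theorem, and is proved in
Appendix~\ref{app}.

\begin{lem}\label{lem:L2}
Let $h\in\cB$ satisfy $\cQ_uh=\lambda h$ with $|\lambda|=1$. Suppose that $h$ is
a limit in $\cB$ of $\cC^1$ functions orthogonal to
$\{\phi\in L^2:\cQ_u\phi=\lambda\phi\}$. Then $h=0$.
\end{lem}

Put $\Pi h=\EE_{\bar\mu_0}[h]\one$. This is a bounded projection of $\cB$, and
$\Pi\cQ_0=\cQ_0\Pi=\Pi$.

\begin{prop}\label{prop:Q}
On $\cB$ we have $\rho(\cQ_u)<1$ for every $u\notin2\pi\ZZ^2$, and
$\rho(\cQ_0-\Pi)<1$.
\end{prop}

\begin{proof}
Let $G$ be the set of $u\in\RR^2/2\pi\ZZ^2$ for which $\cQ_u$ has an eigenvalue of
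modulus one on $L^2$.

\smallskip\noindent\emph{Step 1: $G$ is a group.}
Suppose $\cQ_u\phi=\lambda\phi$ with $|\lambda|=1$ and $\|\phi\|_{L^2}=1$. Then
\[
\int_E\|\cL_{u,\omega}\phi-\lambda\phi\|_{L^2}^2\,d\eta(\omega)
=2-2\operatorname{Re}\langle\cQ_u\phi,\lambda\phi\rangle=0 .
\]
Hence, for $\eta$-almost every $\omega$,
\begin{equation}\label{eq:cob}
e^{iu\cdot\Phi_\omega}\phi=\lambda\,\phi\circ\bar T_\omega\qquad\bar\mu_0\text{-a.e.}
\end{equation}
Since $\bar T_\omega$ is ergodic, $|\phi|=1$. Conversely, \eqref{eq:cob} for almost
every $\omega$ implies $\cQ_u\phi=\lambda\phi$. Such relations can be multiplied
and conjugated, and $\cQ_0\one=\one$. So $G$ is a group.

\smallskip\noindent\emph{Step 2: $G=\{u:\rho(\cQ_u)=1\}$, and so $G$ is closed.}
If $\rho(\cQ_u)=1$, there is an eigenvector in $\cB$ with eigenvalue of modulus
one. Then $u\in G$, since otherwise the orthogonality condition in
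Lemma~\ref{lem:L2} would be empty and the eigenvector would vanish. If
$\rho(\cQ_u)<1$, then $\langle\cQ_u^nf,\phi\rangle\to0$ for $f,\phi\in\cC^1$ by
Theorem~\ref{thm:DZ}(a). By density this holds for all $f,\phi\in L^2$, so
$u\notin G$. Finally, $\rho(\cQ_u)<1$ means that some power of $\cQ_u$ has norm
less than $1$, which is an open condition on $u$.

\smallskip\noindent\emph{Step 3: $G=\{0\}$.}
Let $u\in G$ have finite order, say $u\in\frac{2\pi}N\ZZ^2$. Take $\phi$ as in
Step~1 and one $\omega$ for which \eqref{eq:cob} holds. By \eqref{eq:bloch}, the
function $e^{-iu\cdot k}\phi(x)$ is an eigenfunction of $\bar T_\omega^{(N)}$. By
Theorem~\ref{thm:sinai} it is constant, so $u=0$ in $\RR^2/2\pi\ZZ^2$ and $\phi$ is
constant. Now a closed subgroup of the torus is either finite or contains a
circle. If it is nontrivial, it therefore has a nonzero element of finite order.
Thus $G=\{0\}$, and the first assertion follows from Step~2.

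\smallskip\noindent\emph{Step 4: $u=0$.}
The operator $\cQ_0-\Pi$ has bounded powers $\cQ_0^n-\Pi$ and essential spectral
radius at most $\tau$. If its spectral radius were $1$, it would have an
eigenvector $h\ne0$ with eigenvalue $\lambda$ of modulus one. Applying $\Pi$ gives
$\EE_{\bar\mu_0}[h]=0$, so $\cQ_0h=\lambda h$ and $h$ is a limit of $\cC^1$ functions
of mean zero. By Step~3, all $L^2$ solutions of $\cQ_0\phi=\lambda\phi$ are
constant. Lemma~\ref{lem:L2} gives $h=0$, a contradiction.
\end{proof}

\subsection{The Banach space $\tB$ and the spectrum of $P_u$}\label{sec:tilde}

Fix any $\varkappa>1$, and give $E^\NN$ the metric
$\varkappa^{-\min\{k\ge0:\,\omega_k\ne\omega_k'\}}$. The space $\tB$ consists of the
measurable maps $f:E^\NN\to\cB$ for which
\[
\|f\|_{\tB}:=\sup_{\uomega}\|f(\uomega)\|_\cB+\Lip(f)<\infty ,
\]
where $\Lip(f)$ is the Lipschitz constant with respect to $\|\cdot\|_\cB$. A
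function on $\bar M$ is identified with the map $\uomega\mapsto f(\cdot,\uomega)$,
and $\cB$ with the subspace of constant maps. The form
$\EE_{\bar\mu}[f]=\int\EE_{\bar\mu_0}[f(\uomega)]\,d\eta^{\otimes\NN}$ is continuous on
$\tB$, and we extend $\Pi$ by $\Pi f=\EE_{\bar\mu}[f]\one$.

Let $P$ be the transfer operator of $(\bar M,\bar\mu,\bar T)$, and let
$P_uf=P(e^{iu\cdot\Phi}f)$. Then $P\Pi=\Pi P=\Pi$ and
$P_u^nf=P^n(e^{iu\cdot S_n}f)$. Explicitly,
\begin{equation}\label{eq:Pn}
(P_u^nf)(\uomega)=\int_{E^n}\cL_{u,a_n}\cdots\cL_{u,a_1}
f(a_1,\dots,a_n,\uomega)\,d\eta^{\otimes n}(a).
\end{equation}
In particular, $P_u$ restricts to $\cQ_u$ on $\cB$. Prefixing the same $n$ symbols
to two sequences divides their distance by $\varkappa^n$. So Lemma~\ref{lem:LY}
shows that $u\mapsto P_u$ is a trigonometric polynomial with coefficients bounded
on $\tB$, and that for real $u$,
\begin{equation}\label{eq:Lip}
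\|P_u^nf\|_{\tB}\le C\|f\|_{\tB},\qquad \Lip(P_u^nf)\le C\varkappa^{-n}\Lip(f).
\end{equation}
From now on, operator norms are taken on $\tB$ unless otherwise indicated.

\begin{prop}\label{prop:P}
On $\tB$ we have $\rho(P_u)<1$ for every $u\notin2\pi\ZZ^2$, and $\rho(P-\Pi)<1$.
\end{prop}

\begin{proof}
Let $U$ be one of these operators. Its powers satisfy \eqref{eq:Lip}, since
$(P-\Pi)^n=P^n-\Pi$ and $\Lip(\Pi f)=0$. Let $\|f\|_{\tB}\le1$, and let $h\in\cB$
be the value of $U^nf$ at some fixed sequence. As $E^\NN$ has diameter at most
$1$, \eqref{eq:Lip} gives $\|h\|_\cB\le C$ and
$\|U^nf-h\|_{\tB}\le C\varkappa^{-n}$. Applying $U^n$ once more yields
\[
\|U^{2n}\|\le C\,\|U^n\|_{\cB\to\cB}+C\varkappa^{-n}.
\]
The right side tends to $0$ by Proposition~\ref{prop:Q}, so $\rho(U)<1$.
\end{proof}

We now obtain the spectral description of \cite[Theorem~3.17]{DPZ}.

\begin{theo}\label{thm:spec}
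For every sufficiently small $\beta>0$, there are $C>0$, $\alpha\in(0,1)$, and
holomorphic maps $u\mapsto\lambda_u,\Pi_u,N_u$ on a complex neighborhood of
$[-\beta,\beta]^2$, such that for all $n\ge1$:
\begin{itemize}
\item[a)] On this neighborhood, $P_u^n=\lambda_u^n\Pi_u+N_u^n$ and
$\|N_u^n\|\le C\alpha^n$. Here $\Pi_u$ is a projection of rank one,
$\Pi_uN_u=N_u\Pi_u=0$, $\lambda_0=1$ and $\Pi_0=\Pi$.
\item[b)] $\|P_u^n\|\le C\alpha^n$ for $u\in[-\pi,\pi]^2\setminus(-\beta,\beta)^2$.
\item[c)] The series \eqref{eq:Sigma} converges, $\Sigma^2$ is positive definite,
and $\lambda_u=1-\frac12\Sigma^2u\cdot u+O(|u|^3)$.
\end{itemize}
\end{theo}

\begin{proof}
By Proposition~\ref{prop:P}, $1$ is a simple eigenvalue of $P$ and the rest of
the spectrum lies in a smaller disk. Since $P_u$ is entire in $u$, (a) is the
analytic perturbation theory of an isolated simple eigenvalue
\cite[Chapter~VII]{Kato}.

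At each point of the compact set in (b), some power of $P_u$ has norm less than
$\frac12$, and this persists in a neighborhood. A finite subcover and
\eqref{eq:Lip} give (b).

For (c), let $D_jf=P(\Phi^{(j)}f)$, so that $D_j=-i\partial_{u_j}P_u|_{u=0}$ is
bounded on $\tB$. By \eqref{eq:centered}, $\Pi D_j\one=0$. Hence, for $k\ge1$,
\[
\EE_{\bar\mu}\bigl[\Phi^{(i)}\,\Phi^{(j)}\circ\bar T^k\bigr]
=\EE_{\bar\mu}\bigl[D_jP^{k-1}D_i\one\bigr]=O(\alpha^k).
\]
So \eqref{eq:Sigma} converges, and expanding the square gives
\begin{equation}\label{eq:var}
\EE_{\bar\mu}[(v\cdot S_n)^2]=n\,\Sigma^2v\cdot v+O(|v|^2)\qquad(v\in\RR^2).
\end{equation}
By (a), uniformly on a complex neighborhood of $0$,
\begin{equation}\label{eq:char}
\EE_{\bar\mu}[e^{iu\cdot S_n}]=\EE_{\bar\mu}[P_u^n\one]
=\lambda_u^n\,\EE_{\bar\mu}[\Pi_u\one]+O(\alpha^n).
\end{equation}
By Cauchy's estimates, the derivatives of the error term at $0$ are also
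$O(\alpha^n)$. Differentiating once at $0$ gives $0=n\nabla\lambda_0+O(1)$, so
$\nabla\lambda_0=0$. Differentiating twice in the direction $v$ then gives
$-\EE_{\bar\mu}[(v\cdot S_n)^2]=n\,\partial_v^2\lambda_0+O(1)$. Comparing with
\eqref{eq:var} yields the expansion of $\lambda_u$.

By \eqref{eq:var}, $\Sigma^2$ is nonnegative. Suppose that $\Sigma^2v\cdot v=0$ for
a unit vector $v$. Then $K:=\sup_n\EE_{\bar\mu}[(v\cdot S_n)^2]$ is finite. Choose
$t\in(0,1)$ with $Kt^2\le1$. For every $n$,
\[
\operatorname{Re}\EE_{\bar\mu}[P_{tv}^n\one]=\EE_{\bar\mu}[\cos(tv\cdot S_n)]
\ge1-\tfrac12Kt^2\ge\tfrac12 .
\]
This contradicts $\rho(P_{tv})<1$.
\end{proof}

\section{Proofs of the limit theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
The assertions on $\Sigma^2$ are in Theorem~\ref{thm:spec}(c). Together with
\eqref{eq:char}, the same statement shows that
$\EE_{\bar\mu}[e^{iv\cdot S_n/\sqrt n}]\to e^{-\frac12\Sigma^2v\cdot v}$ for every
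$v\in\RR^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LLT}]
Let $\cH_{\ell,n}f=P^n(\one_{\{S_n=\ell\}}f)$ and
$\Gamma_n(u)=e^{-\frac n2\Sigma^2u\cdot u}$. Fourier inversion gives
\[
\cH_{\ell,n}=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}e^{-iu\cdot\ell}P_u^n\,du,
\qquad
\frac{\exp\bigl(-\frac{\Sigma^{-2}\ell\cdot\ell}{2n}\bigr)}{2\pi n\sqrt{\det\Sigma^2}}
=\frac1{(2\pi)^2}\int_{\RR^2}e^{-iu\cdot\ell}\,\Gamma_n(u)\,du .
\]
By Theorem~\ref{thm:spec}(c), we can choose $\beta$ and $a>0$ so that
$|\lambda_u|$ and $\Gamma_1(u)$ are at most $e^{-a|u|^2}$ on $[-\beta,\beta]^2$.
Outside this square, both integrals are exponentially small in $n$, uniformly in
$\ell$. For the first one this is Theorem~\ref{thm:spec}(b). Inside the square,
$\|\Pi_u-\Pi\|\le C|u|$ and
\[
|\lambda_u^n-\Gamma_n(u)|\le n\,|\lambda_u-\Gamma_1(u)|\,e^{-a(n-1)|u|^2}
\le Cn|u|^3e^{-an|u|^2}.
\]
Hence Theorem~\ref{thm:spec}(a) gives
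\[
\|P_u^n-\Gamma_n(u)\Pi\|\le C\bigl(|u|+n|u|^3\bigr)e^{-an|u|^2}+C\alpha^n .
\]
The substitution $u=v/\sqrt n$ shows that the integral of this bound over the
square is $O(n^{-3/2})$. Therefore
\[
\sup_{\ell\in\ZZ^2}\left\|\cH_{\ell,n}
-\frac{\exp\bigl(-\frac{\Sigma^{-2}\ell\cdot\ell}{2n}\bigr)}
{2\pi n\sqrt{\det\Sigma^2}}\,\Pi\right\|\le Cn^{-3/2}.
\]
Apply this operator to $f$, and then apply $H_g$. The theorem follows, because
\[
H_g(\cH_{\ell,n}f)=\EE_{\bar\mu}\bigl[f\,\one_{\{S_n=\ell\}}\,g\circ\bar T^n\bigr],
\qquad H_g(\Pi f)=\EE_{\bar\mu}[f]\,\EE_{\bar\mu}[g].\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:L2}}\label{app}

The averages $A_n=\frac1n\sum_{j=0}^{n-1}\lambda^{-j}\cQ_u^j$ are uniformly bounded
on $\cB$, and $\cQ_uA_nh=\lambda h$. Let $f\in\cC^1$ be one of the functions
approximating $h$, and put $f_n=A_nf$. It suffices to prove that
\begin{equation}\label{eq:goal}
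\int_W(\cQ_uf_n)\,\psi\,dm_W\longrightarrow0
\qquad\text{for all }W\in\cW^s,\ \psi\in\cC^p(W).
\end{equation}
Indeed, this gives $|h|_w\le C\|h-f\|_\cB$, and the right side can be made
arbitrarily small.

Each $f_n$ is a function with $|f_n|\le|f|_\infty$ and $\|f_n\|_\cB\le C$. By the
mean ergodic theorem for the contraction $\lambda^{-1}\cQ_u$, the $f_n$ converge in
$L^2$ to the orthogonal projection of $f$ onto
$\{\phi:\cQ_u\phi=\lambda\phi\}$, which is $0$. We use the unstable norm to turn
this into convergence along curves.

Call $V\in\cW^s$ \emph{interior} if it is a closed arc in an open homogeneity
strip whose tangents lie in the interior of the stable cones. For such $V$ and
small $t>0$, the vertical translate $V_t=V+(0,t)$ belongs to $\cW^s$, and
$d(V,V_t)=t$. Take $\psi\in\cC^p(V)$ of norm at most $1$, and translate it to $V_t$.
Compare the two integrals by means of $\|\cdot\|_u$ and average over
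$t\in(0,\ve)$. Since $\cos\vf$ is bounded below near $V$, for small $\ve$ we get
\[
\Bigl|\int_Vf_n\psi\,dm_V\Bigr|
\le\ve^\gamma\|f_n\|_u+C_V\,\ve^{-1}\|f_n\|_{L^1(\bar\mu_0)} .
\]
Letting $n\to\infty$ and then $\ve\to0$ shows that $\int_Vf_n\psi\,dm_V\to0$. As the
$f_n$ are uniformly bounded, this extends by density to all $\psi\in L^1(m_V)$.

Finally, let $W\in\cW^s$ and $\omega\in E$. By {\bf(H2)} and the strict invariance
of the cones, $\bar T_\omega^{-1}W$ is, up to a countable set, a disjoint union of
countably many interior curves $V$. Changing variables,
\[
\int_W(\cL_{u,\omega}f_n)\,\psi\,dm_W
=\sum_V\int_Vf_n\,e^{iu\cdot\Phi_\omega}\,(\psi\circ\bar T_\omega)\,
J_V\bar T_\omega\,dm_V .
\]
Each term tends to $0$ and is bounded by $|f|_\infty|\psi|_\infty|\bar T_\omega V|$.
These bounds add up to $|f|_\infty|\psi|_\infty|W|$. Dominated convergence, first in
$V$ and then in $\omega$, proves \eqref{eq:goal}.\qed

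\begin{thebibliography}{99}

\bibitem{ANV} R.~Aimino, M.~Nicol and S.~Vaienti, \emph{Annealed and quenched
limit theorems for random expanding dynamical systems}, Probab. Theory Related
Fields 162 (2015), 233--274.

\bibitem{CM} N.~Chernov and R.~Markarian, \emph{Chaotic Billiards}, Math. Surveys
Monogr. 127, Amer. Math. Soc., 2006.

\bibitem{DL} M.~F. Demers and C.~Liverani, \emph{Recent progress in the
application of transfer operators to dispersing billiards}, arXiv:2606.10155.

\bibitem{DPZ} M.~F. Demers, F.~P\`ene and H.-K. Zhang, \emph{Local limit theorem
for randomly deforming billiards}, Comm. Math. Phys. 375 (2020), 2281--2334.
Statement numbers refer to arXiv:1902.06850.

\bibitem{DRZ} M.~F. Demers, L.~Rey-Bellet and H.-K. Zhang, \emph{Fluctuation of
the entropy production for the Lorentz gas under small external forces}, Comm.
Math. Phys. 363 (2018), 699--740.

\bibitem{DZ11} M.~F. Demers and H.-K. Zhang, \emph{Spectral analysis of the
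transfer operator for the Lorentz gas}, J. Mod. Dyn. 5 (2011), 665--709.

\bibitem{DZ13} M.~F. Demers and H.-K. Zhang, \emph{A functional analytic approach
to perturbations of the Lorentz gas}, Comm. Math. Phys. 324 (2013), 767--830.

\bibitem{GH} Y.~Guivarc'h and J.~Hardy, \emph{Th\'eor\`emes limites pour une
classe de cha\^ines de Markov et applications aux diff\'eomorphismes d'Anosov},
Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988), 73--98.

\bibitem{Hen} H.~Hennion, \emph{Sur un th\'eor\`eme spectral et son application
aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993), 627--634.

\bibitem{Kak} S.~Kakutani, \emph{Random ergodic theorems and Markoff processes
with a stable distribution}, Proc. Second Berkeley Symp. Math. Statist. Probab.,
1951, 247--261.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{KS} A.~Katsuda and T.~Sunada, \emph{Closed orbits in homology classes},
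Publ. Math. IH\'ES 71 (1990), 5--32.

\bibitem{KL} G.~Keller and C.~Liverani, \emph{Stability of the spectrum for
transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999),
141--152.

\bibitem{Nag} S.~V. Nagaev, \emph{Some limit theorems for stationary Markov
chains}, Theory Probab. Appl. 2 (1957), 378--406.

\bibitem{Pene} F.~P\`ene, \emph{Applications des propri\'et\'es stochastiques du
billard dispersif}, C. R. Acad. Sci. Paris S\'er. I 330 (2000), 1103--1106.

\bibitem{Sin} Ya.~G. Sinai, \emph{Dynamical systems with elastic reflections},
Russian Math. Surveys 25 (1970), 137--189.

\bibitem{SV} D.~Sz\'asz and T.~Varj\'u, \emph{Local limit theorem for the Lorentz
process and its recurrence in the plane}, Ergodic Theory Dynam. Systems 24
(2004), 257--278.

\end{thebibliography}

\end{document}
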